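\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ep}{\varepsilon}

\title{The boundary of a Williams--Bjerknes tumor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the biased voter model on $\Z^d$, started from one abnormal cell and conditioned to survive. In $d=2$ we prove that the length of the boundary, divided by the square root of the number of abnormal cells, converges almost surely to a constant, which we identify. In every dimension $d\ge2$ we prove that the boundary has order $t^{d-1}$ at all large times. The work of Mollison and of Bramson and Griffeath controls only its long time averages.
\end{abstract}

\section{Introduction}

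In a tissue of fixed size, a mutant clone can gain or lose cells only where it touches normal ones, so its growth rate is set by the size of its boundary. Williams and Bjerknes \cite{WB} introduced the following model for such a clone, now also called the biased voter model. Let $\xi_t\subset\Z^d$ be the set of abnormal cells at time $t$. Call an edge \emph{discordant} if exactly one of its ends is abnormal, and let $\partial\xi_t$ be the set of discordant edges. Across each such edge the normal cell becomes abnormal at rate $\lambda>1$, and the abnormal cell becomes normal at rate 1. Throughout, $d\ge2$ and $\lambda$ are fixed, and $\xi_0=\{0\}$ unless we say otherwise. By the gambler's ruin formula, the event $\Omega_\infty$ that the clone never dies out has probability $1-1/\lambda$.

The planar simulations in \cite{WB} produced very ragged clones, and led to the conjecture that the boundary has dimension about $1.1$. If so, the ``crinkliness'' $|\partial\xi_t|/|\xi_t|^{1/2}$ would tend to infinity. Mollison \cite{M} refuted this by showing that a finite speed of spread keeps the crinkliness bounded on average over time. The growth of the clone itself was then described by Bramson and Griffeath \cite{BG1,BG2}.

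\begin{theorem}[Bramson and Griffeath]\label{shape}
There is a compact, convex, symmetric set $D\subset\R^d$ with nonempty interior such that, almost surely on $\Omega_\infty$, for every $\ep>0$ and all large $t$,
\[
(1-\ep)tD\cap\Z^d\subset\xi_t\subset(1+\ep)tD.
\]
\end{theorem}

The process $|\xi_t|$ steps up at rate $\lambda|\partial\xi_t|$ and down at rate $|\partial\xi_t|$. Theorem \ref{shape} and the law of large numbers therefore give, on $\Omega_\infty$,
\begin{equation}\label{integrated}
\int_0^t|\partial\xi_u|\,du\sim\frac{\vol(D)}{\lambda-1}\,t^d .
\end{equation}
If we could differentiate (\ref{integrated}), we would get $|\partial\xi_t|\sim\gamma_dt^{d-1}$, where
\[
\gamma_d=\frac{d\vol(D)}{\lambda-1}.
\]
However, the boundary is not monotone in time. Relation (\ref{integrated}) allows it to oscillate, and to exceed $t^{d-1}$ by a large factor at a sparse set of times.

The same difficulty is known in first-passage percolation, which includes the Eden model, the analogue of our process without deaths. Bouch \cite{Bo} obtained bounds on the expected perimeter at most times. Damron, Hanson and Lam \cite{DHL} proved, under a moment condition, that the boundary has order $t^{d-1}$ at most times. For all large times they obtained the upper bound $t^{d-1}(\log t)^C$, assuming an unproved curvature condition on the limit shape. For the Williams--Bjerknes model we know of nothing beyond the time averages.

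Our main result determines the limit of the crinkliness in the plane.

\begin{theorem}\label{plane}
Let $d=2$. Almost surely on $\Omega_\infty$, as $t\to\infty$,
\[
\frac{|\partial\xi_t|}{t}\to\gamma_2
\qquad\text{and}\qquad
\frac{|\partial\xi_t|}{|\xi_t|^{1/2}}\to\frac{2\vol(D)^{1/2}}{\lambda-1}.
\]
\end{theorem}

In every dimension we can rule out exceptional times, and we can replace the interval $[0,t]$ in (\ref{integrated}) by a window of fixed length.

\begin{theorem}\label{alld}
Let $d\ge2$. There are constants $c,C,r_*\in(0,\infty)$ such that the following hold almost surely on $\Omega_\infty$.
\begin{itemize}
\item[(i)] $ct^{d-1}\le|\partial\xi_t|\le Ct^{d-1}$ for all large $t$.
\item[(ii)] For every $r\ge r_*$,
\[
\limsup_{t\to\infty}\left|\frac1{rt^{d-1}}\int_t^{t+r}|\partial\xi_u|\,du-\gamma_d\right|\le Cr^{-1/16}.
\]
\end{itemize}
\end{theorem}

Neither theorem assumes anything about the smoothness or curvature of $D$. In $d\ge3$ we do not prove that $|\partial\xi_t|/t^{d-1}$ converges, since (ii) does not exclude oscillations on time scales of order 1.

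The proofs need an error bound in Theorem \ref{shape}, which is our third result.

\begin{theorem}\label{rate}
There is a constant $C_0$ such that, for every $k$, with probability $1-O(t^{-k})$ either $\xi_t=\varnothing$ or
\[
(t-C_0t^{3/4})D\cap\Z^d\subset\xi_t\subset(t+C_0t^{3/4})D.
\]
\end{theorem}

The argument has three steps.
\begin{itemize}
\item[(A1)] By Theorem \ref{rate} and additivity, running the process for time $s$ turns the current set $A$ into $A+sD$, up to an error of order $s^{3/4}$.

\item[(A2)] Whatever $A$ is, the derivative of $\vol(A+sD)$ divided by $s^{d-1}$ is nonincreasing in $s$. Since the expected gain in volume is proportional to the time integral of the boundary, this lets us compare the average boundary over a window of length $r$ with that over neighboring windows of length $r^{9/8}$. The errors are summable, so we can descend from windows of length $t^{7/9}$ to windows of fixed length.

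\item[(A3)] In the plane, the part of the boundary that can affect a given place $u$ time units later has length of order $u$. Since $\int du/u$ diverges, a time shift of order 1 can be spread over many scales at a vanishing cost in likelihood. This removes the remaining time average.
\end{itemize}

\section{The key estimates}\label{key}

Start the process from any finite set, and put
\[
V(t)=E|\xi_t|,\qquad\beta(t)=E|\partial\xi_t|,\qquad
\bar\beta(t,r)=\frac1r\int_t^{t+r}\beta(u)\,du.
\]
From the jump rates of $|\xi_t|$ we have
\begin{equation}\label{balance}
V(t+r)-V(t)=(\lambda-1)\,r\,\bar\beta(t,r).
\end{equation}
A site flips at rate at most $2d\lambda$, so a discordant edge is unchanged for time $h$ with probability at least $e^{-4d\lambda h}$. Hence
\begin{equation}\label{persist}
\beta(t+h)\ge e^{-4d\lambda h}\beta(t),\qquad h\ge0.
\end{equation}
It follows that for $r\ge1$
\begin{equation}\label{point}
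e^{-4d\lambda r}\bar\beta(t-r,r)\le\beta(t)\le e^{4d\lambda}\,r\,\bar\beta(t,r),
\end{equation}
where the first inequality requires $t\ge r$.

We will combine (\ref{balance}) with a geometric fact that goes back, for Euclidean balls, to Kneser \cite{Kn}. Let $\|\cdot\|$ be the norm with unit ball $D$.

\begin{lemma}\label{kneser}
For every finite $A\subset\R^d$ there is a nonincreasing function $\sigma_A\ge0$ such that
\[
\vol(A+\rho D)=\int_0^\rho u^{d-1}\sigma_A(u)\,du,\qquad\rho\ge0.
\]
\end{lemma}

\begin{proof}
Order the points of $A$, and assign each $x\in\R^d$ to the first of its nearest points in the norm $\|\cdot\|$. Suppose $x$ is assigned to $y$, and $x'$ lies on the segment from $y$ to $x$. For $y'\in A$,
\[
\|x'-y'\|\ge\|x-y'\|-\|x-x'\|\ge\|x-y\|-\|x-x'\|=\|x'-y\|.
\]
The second inequality is strict if $y'$ precedes $y$. Thus $x'$ is also assigned to $y$, and the cell of $y$ is star-shaped about $y$. Now compute the volume in polar coordinates, cell by cell. The set of directions $v\in\partial D$ for which $y+uv$ lies in the cell of $y$ shrinks as $u$ grows, and the result follows.
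\end{proof}

We use the usual graphical construction. For each ordered pair of neighbors $(x,y)$, \emph{voter arrows} from $x$ to $y$ arrive at rate 1 and make $y$ copy $x$. \emph{Birth arrows} arrive at rate $\lambda-1$ and make $y$ abnormal if $x$ is. Let $\F_t$ be generated by the arrows up to time $t$. Write $\xi^A_t$ for the process started from $A$, and $\xi_t^{y,s}$ for the one started from $\{y\}$ at time $s$. The construction is additive:
\begin{equation}\label{additive}
\xi^A_t=\bigcup_{y\in\xi^A_s}\xi_t^{y,s},\qquad s\le t.
\end{equation}
A \emph{chain} is a sequence of arrows, in increasing time order, each starting where the previous one ends. The state of a site is determined by the chains that end there and the initial states of the sites they visit.

Constants $c,C$ may change from line to line. We write $B(x,r)$ for the Euclidean ball and $d_H$ for the Hausdorff distance. When we say that $\xi_t$ contains a subset of $\R^d$, we mean that it contains the lattice points of that subset.

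A quantity is \emph{negligible in $t$} if it is $O(t^{-k})$ for every $k$. An event holds \emph{with high probability} (w.h.p.) if its complement has negligible probability. These notions do not change if $t$ is replaced by a positive power of $t$, and they allow union bounds over polynomially many events. The Cauchy--Schwarz and Markov inequalities give the following rule, valid for any $\sigma$-field $\mathcal G$:
\begin{equation}\label{cond}
\text{if $Z=0$ w.h.p.\ and $EZ^2\le t^C$, then $E(|Z|\mid\mathcal G)\le1$ w.h.p.}
\end{equation}

\section{Proof, part I: A rate in the shape theorem}

We begin with linear growth. Estimates of this kind, and the idea of steering a path of the dual process, are due to Bramson and Griffeath \cite{BG1}. We include a proof of the version we need.

\begin{lemma}\label{linear}
There are constants $0<a<b$ such that the following hold w.h.p.\ in $t$.
\begin{itemize}
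\item[(i)] Every chain in $[0,t]$ that starts or ends at $0$ stays in $B(0,bt)$.
\item[(ii)] Either $\xi_t=\varnothing$, or $\Omega_\infty$ occurs and $\xi_t\supset B(0,at)$.
\end{itemize}
\end{lemma}

\begin{proof}
The expected number of chains of $n$ arrows that start at 0, or that end at 0, is $(2d\lambda t)^n/n!$. This gives (i). It also shows that all moments of $|\xi_t|$, and of the number of flips by time $t$, grow at most polynomially.

For (ii), note that the generator multiplies the function $\lambda^{-|\xi|/2}$ by $-(\sqrt\lambda-1)^2|\partial\xi|$. Therefore
\[
E\bigl(\lambda^{-|\xi_t|/2};\,\xi_t\ne\varnothing\bigr)\le e^{-(\sqrt\lambda-1)^2t}.
\]
The process started from $A$ dies out with probability $\lambda^{-|A|}$. So w.h.p.\ either $\xi_t=\varnothing$, or $|\xi_t|\ge ct$ and $\Omega_\infty$ occurs.

Choose $a>0$ and $0<\ep<1/4$ with $a+b\ep<(\lambda-1)/4$. We may condition on $\xi_{\ep t}=A$, where $A\subset B(0,b\ep t)$ and $|A|\ge c\ep t$. Put $\ell=t^{1/(2d)}$, and pick $J\ge c't^{1/2}$ points $y_j\in A$ at mutual distances greater than $4\ell$.

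Fix a site $x\in B(0,at)$. For each $j$ run a walk $X^j$ backward in time from $(x,t)$. It crosses every voter arrow that points into its current site. It crosses a birth arrow that points into its current site only if this brings it closer to $y_j$. If $X^j$ is at $y_j$ at time $\ep t$, then $x\in\xi_t$.

The coordinates of $X^j-y_j$ are independent birth and death chains, in which each step toward 0 has rate $\lambda$ and each step away from 0 has rate 1. They are positive recurrent, and their stationary law has exponential tails. By the choice of $a$ and $\ep$, w.h.p.\ every $X^j$ is in $B(y_j,\ell)$ at time $t/2$. From there, with probability at least $c$, it stays in $B(y_j,2\ell)$ and is at $y_j$ at time $\ep t$. These $J$ events use disjoint sets of arrows, so they are conditionally independent. The probability that all of them fail is at most $(1-c)^J$. A union bound over $x$ finishes the proof.
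\end{proof}

It follows that $B(0,a)\subset D\subset B(0,b)$.

Individual cells can die, so we need to know that a surviving family is always nearby. Call a finite set $A$ \emph{$\ell$-thick} if $|A\cap B(y,2b\ell)|\ge a\ell$ for every $y\in A$.

\begin{lemma}\label{thick}
Fix $k$. The following hold w.h.p.\ in $\ell$, uniformly in $t$, $r$ and $A$.
\begin{itemize}
\item[(i)] If $\ell\le t\le\ell^k$, then $\xi_t$ is $\ell$-thick.
\item[(ii)] If $A$ is nonempty and $\ell$-thick, and $|A|\le\ell^k$, then every point of $A$ is within distance $2b\ell$ of some $y\in A$ for which $\xi^{y,0}$ never dies out. Moreover, for $r\ge\ell$,
\[
d_H(\xi_r^A,A)\le3br,\qquad\text{and}\qquad
\xi_r^A\supset A+B(0,ar-2b\ell)\ \text{ if }ar\ge2b\ell.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{additive}), each $y\in\xi_t$ belongs to $\xi_t^{y',t-\ell}$ for some $y'\in\xi_{t-\ell}$. By Lemma \ref{linear} and a union bound, w.h.p.\ all such pairs satisfy $|y-y'|\le b\ell$ and $B(y',a\ell)\subset\xi_t$. This proves (i). A set of at least $a\ell$ cells dies out with probability at most $\lambda^{-a\ell}$, which gives the first claim in (ii). The other two follow by applying Lemma \ref{linear} to each point of $A$.
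\end{proof}

Next we show that $\xi_u$ is close to some nonrandom set. We use a martingale, as Kesten \cite{Ke} did for first-passage times, but we reveal the randomness in time order.

\begin{lemma}\label{conc}
For large $u$ there is a nonempty set $K_u\subset B(0,bu)\cap\Z^d$ such that, w.h.p.\ in $u$, either $\xi_u=\varnothing$ or $d_H(\xi_u,K_u)\le u^{2/3}$.
\end{lemma}

\begin{proof}
Let $n=\lceil u^{3/4}\rceil$ and $\ell=u/n$. Fix a site $x\in B(0,bu)$, and put
\[
f(A)=\min\{\operatorname{dist}(x,A),2bu\},\qquad g_s(A)=Ef(\xi_s^A).
\]
Suppose $A,A'\subset B(0,bu)$ are nonempty and $\ell$-thick, with $d_H(A,A')\le3b\ell$. We claim that for $s,s'\in[0,u]$ with $|s-s'|\le\ell$,
\begin{equation}\label{lip}
|g_s(A)-g_{s'}(A')|\le C\ell.
\end{equation}
Let $r=5b\ell/a$. By Lemma \ref{thick}, $\xi_r^A\supset A'$ w.h.p. Monotonicity and the Markov property then give $g_{s'+r}(A)\le g_{s'}(A')+1$. Since $0\le s'+r-s\le2r$, Lemma \ref{linear}(i) shows that $\xi^A_{s'+r}\subset\xi_s^A+B(0,2br)$ w.h.p. Thus $g_s(A)\le g_{s'+r}(A)+2br+1$. Combining the two bounds, and then exchanging the roles of $A$ and $A'$, proves (\ref{lip}).

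Consider the martingale $M_j=g_{u-j\ell}(\xi_{j\ell})$, $1\le j\le n$. It is constant if $\xi_\ell=\varnothing$. Otherwise Lemmas \ref{linear} and \ref{thick} allow us to apply (\ref{lip}) at every step. So w.h.p.\ all the increments are at most $C\ell$ in absolute value.

Replace any larger increment by 0, and subtract the conditional means of the modified increments. The subtracted terms have negligible $L^1$ norm, because $0\le M_j\le2bu$. Since $\ell\sqrt n\le u^{5/8}$, Azuma's inequality gives $|M_n-M_1|\le u^{0.65}$ w.h.p.

By (\ref{lip}), the values of $g_{u-\ell}$ on nonempty $\ell$-thick subsets of $B(0,b\ell)$ differ by at most $C\ell$. Hence there are numbers $m(x)$ such that, w.h.p., either $\xi_u=\varnothing$ or
\[
\xi_u\subset B(0,bu)\quad\text{and}\quad
|\operatorname{dist}(x,\xi_u)-m(x)|\le\tfrac12u^{2/3}\ \text{ for all sites }x\in B(0,bu).
\]
Any two sets with these properties are within Hausdorff distance $u^{2/3}$. Let $K_u$ be one of them.
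\end{proof}

To replace $K_u$ by $uD$, we use the fact that a sum of many copies of a set is nearly convex. Tessera \cite{T} used this idea in first-passage percolation.

\begin{proof}[Proof of Theorem \ref{rate}]
Let $u^{4/3}\le t\le u^2$ and $k=\lfloor t/u\rfloor$. By (\ref{additive}), Lemma \ref{conc}, and Lemma \ref{thick} with $\ell=u^{1/4}$, w.h.p.\ on $\{\xi_t\ne\varnothing\}$ we have
\[
d_H\bigl(\xi_{(j+1)u},\,\xi_{ju}+K_u\bigr)\le2u^{2/3}\quad(0\le j<k),
\qquad d_H(\xi_t,\xi_{ku})\le Cu.
\]
By the Shapley--Folkman lemma (see Starr \cite{S}), the sum of $k$ copies of a compact set $K\subset\R^d$ is within Hausdorff distance $d\cdot\operatorname{diam}(K)$ of $k\operatorname{conv}(K)$. So if we let $D_u=\operatorname{conv}(K_u)/u$, then w.h.p.\ on $\{\xi_t\ne\varnothing\}$
\begin{equation}\label{Du}
d_H(\xi_t,tD_u)\le C(ku^{2/3}+u)\le Ctu^{-1/3}.
\end{equation}

If $u\le v\le u^{3/2}$, we can use (\ref{Du}) with $t=u^2$ for both $u$ and $v$. This gives $d_H(D_u,D_v)\le Cu^{-1/3}$. Hence $D_u$ converges, at rate $u^{-1/3}$, and by Theorem \ref{shape} the limit is $D$. Taking $u=t^{3/4}$ in (\ref{Du}), we find that w.h.p.\ on $\{\xi_t\ne\varnothing\}$
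\[
d_H(\xi_t,tD)\le Ct^{3/4}.
\]
This proves the outer inclusion. For the inner one, let $t'=t-C_0t^{3/4}$. The last bound gives $t'D\subset\xi_{t'}+B(0,Ct^{3/4})$. If $C_0$ is large, Lemma \ref{thick} with $\ell=t^{1/2}$ and $r=t-t'$ shows that w.h.p.\ $\xi_t$ contains this set.
\end{proof}

\section{Proof, part II: From long windows to short ones}

In the next two lemmas the process starts from an arbitrary finite set, and the constants do not depend on it. We will use the first lemma on time scales that stay bounded while the clone grows. Errors then do occur, so we bound their number in terms of the boundary.

Given $t_0$, let $\delta(x)=\min\{\|x-y\|:y\in\xi_{t_0}\}$. Given also $u$ and $w$, call a site $x$ \emph{misplaced} if
\[
x\in\xi_{t_0+u}\text{ and }\delta(x)>u+w,
\qquad\text{or}\qquad
x\notin\xi_{t_0+u}\text{ and }\delta(x)\le u-w.
\]

\begin{lemma}\label{misplaced}
There is a constant $C_1$ with the following property. Let $s$ be large, $t_0\ge s^{1/2}$, $s/2\le u\le2s$ and $w=C_1s^{3/4}$. Then for every $k$ the expected number of misplaced sites is $O(s^{-k})\,\beta(t_0-s^{1/2})$.
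\end{lemma}

\begin{proof}
Put $\ell=s^{1/2}$, condition on $\F_{t_0-\ell}$, and fix $x$. Apply Lemma \ref{linear} and Theorem \ref{rate} at all sites of $B(x,3bs)$, on each of the intervals $[t_0-\ell,t_0]$, $[t_0,t_0+u]$ and $[t_0-\ell,t_0+u]$. All their conclusions hold w.h.p.\ in $s$. We check that $x$ is then not misplaced.

If $x\in\xi_{t_0+u}$, then $x\in\xi^{y,t_0}_{t_0+u}$ for some $y\in\xi_{t_0}\cap B(x,bu)$. Therefore $\delta(x)\le u+C_0u^{3/4}\le u+w$.

Conversely, suppose $y\in\xi_{t_0}$ and $\|x-y\|\le u-w$. Then $y\in\xi_{t_0}^{y',t_0-\ell}$ for some $y'\in\xi_{t_0-\ell}$ with $|y-y'|\le b\ell$. The family of $y'$ has lived for time $\ell$, so it never dies out. If $C_1$ is large, then
\[
\|x-y'\|\le u-w+b\ell/a\le u+\ell-C_0(u+\ell)^{3/4},
\]
so this family contains $x$ at time $t_0+u$.

We need a better bound far from the boundary. Let $\rho$ be the distance from $x$ to the nearest end of an edge of $\partial\xi_{t_0-\ell}$, and suppose $\rho\ge8bs$. At time $t_0-\ell$ all sites at distance less than $\rho$ from $x$ are in the same state. By Lemma \ref{linear}(i), applied with time $\rho/(2b)$, w.h.p.\ in $\rho$ all sites of $B(x,2bs)$ keep that state until time $t_0+u$. In this case too, $x$ is not misplaced.

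Together, the two bounds show that $x$ is misplaced with conditional probability $O((s+\rho)^{-k})$ for every $k$. Summing over $x$ gives $O(s^{d-k})|\partial\xi_{t_0-\ell}|$ for $k>d$.
\end{proof}

The next lemma says that the average boundary cannot increase much from one window to the next, even if the windows have different lengths.

\begin{lemma}\label{step}
There are constants $r_*\ge2$ and $C$ with the following property. Let $r\ge r_*$, $s=r^{5/4}$, $t\ge2s$ and $r',r''\in[r,r^{9/8}]$. Then
\[
\bar\beta(t,r'')\le(1+Cr^{-1/16})\,\bar\beta(t-r',r')+r^{-2}\beta(t-s-s^{1/2}).
\]
\end{lemma}

\begin{proof}
Let $t_0=t-s$ and $W(\rho)=E\vol(\xi_{t_0}+\rho D)$. By Lemma \ref{kneser}, $W(\rho)=\int_0^\rho u^{d-1}\sigma(u)\,du$ with $\sigma$ nonincreasing. The number of lattice points in $A+\rho D$ lies between $\vol(A+(\rho-C)D)$ and $\vol(A+(\rho+C)D)$. So with $v=2C_1s^{3/4}$, Lemma \ref{misplaced} gives
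\[
W(u-v)-\Delta\le V(t_0+u)\le W(u+v)+\Delta,\qquad s/2\le u\le2s,
\]
where $\Delta$ is a negligible multiple of $\beta(t_0-s^{1/2})$. Using (\ref{balance}) on each of the two windows,
\begin{align*}
(\lambda-1)r''\bar\beta(t,r'')
&\le W(s+r''+v)-W(s-v)+2\Delta\\
&\le(r''+2v)(s+2r'')^{d-1}\sigma(s-v)+2\Delta,\\
(\lambda-1)r'\bar\beta(t-r',r')
&\ge W(s-v)-W(s-r'+v)-2\Delta\\
&\ge(r'-2v)(s-r')^{d-1}\sigma(s-v)-2\Delta.
\end{align*}
Here $v/r=O(r^{-1/16})$, while $r'/s$ and $r''/s$ are at most $r^{-1/8}$. Eliminating $\sigma(s-v)$ proves the lemma.
\end{proof}

We now return to $\xi_0=\{0\}$. For the rest of the paper $t$ is large, $S=t^{0.99}$, and
\[
V(u)=E(|\xi_u|\mid\F_{t-S}),\qquad
\beta(u)=E(|\partial\xi_u|\mid\F_{t-S}),\qquad u\ge t-S.
\]
By the Markov property, (\ref{balance})--(\ref{point}) and Lemma \ref{step} apply to these functions, with $t-S$ as the initial time.

\begin{lemma}\label{windows}
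With high probability, either $\xi_{t-S}=\varnothing$ or
\[
\left|\frac{\bar\beta(u,r)}{t^{d-1}}-\gamma_d\right|\le C\bigl(r^{-1/16}+t^{-0.01}\bigr)
\]
for all $r_*\le r\le t^{7/9}$ and $|u-t|\le S/2$.
\end{lemma}

\begin{proof}
We work on $\{\xi_{t-S}\ne\varnothing\}$. By Lemma \ref{linear}(ii), Theorem \ref{rate} and (\ref{cond}), w.h.p.
\[
V(u)=\vol(D)u^d+O(t^{d-1/4})
\]
on a grid of mesh at most 1 in $[t-S,t+S]$. Since $V$ is increasing, the same holds on the whole interval. Let $R=t^{7/9}$. Then (\ref{balance}) gives
\begin{equation}\label{top}
\bar\beta(u,R)=\gamma_dt^{d-1}\bigl(1+O(t^{-0.01})\bigr),\qquad|u-t|\le3S/4.
\end{equation}

Put $r_0=r$ and $r_{k+1}=\min\{r_k^{9/8},R\}$, and stop at the first $n$ with $r_n=R$. Put $h_0=S/2$ and $h_{k+1}=h_k+2r_k^{5/4}$. Since $R^{5/4}=t^{35/36}=o(S)$, we have $h_n\le3S/4$ for large $t$. Let $M_k$ and $m_k$ be the supremum and infimum of $\bar\beta(u,r_k)$ over $|u-t|\le h_k$.

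For such $u$, apply Lemma \ref{step} twice, with $r_k$ in place of $r$. First use it at time $u$ with $(r',r'')=(r_{k+1},r_k)$. Then use it at time $u+r_k$ with $(r',r'')=(r_k,r_{k+1})$. In both cases (\ref{point}) bounds the last term by $Cr_k^{-2}r_{k+1}M_{k+1}$. We obtain
\[
M_k\le(1+Cr_k^{-1/16})M_{k+1},\qquad
m_k\ge m_{k+1}-Cr_k^{-1/16}M_{k+1}.
\]
Since $\sum_{k<n}r_k^{-1/16}\le Cr^{-1/16}$, the lemma follows from (\ref{top}).
\end{proof}

It remains to compare $|\partial\xi_u|$ with $\beta(u)$. For this we need a crude bound on the amount of boundary in any one place. We locate an edge by its midpoint.

\begin{lemma}\label{local}
Fix $\alpha\in(0,1)$ and $\ep>0$. With high probability, every ball of radius $t^\alpha$ contains at most $t^{\alpha(d-1)+\ep}$ edges of $\partial\xi_t$.
\end{lemma}

\begin{proof}
Let $t^{\ep/2}\le s\le t^\alpha$, and apply Lemma \ref{misplaced} with $t_0=t-s$ and $u=s$. The expected boundary is at most $Ct^d$, so w.h.p.\ no site is misplaced. Every edge of $\partial\xi_t$ then lies in $\{|\delta-s|\le2w\}$.

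Given $z$, take a maximal $s^{3/4}$-separated family of these edges in $B(z,s)$. The open balls of radius $s^{3/4}/2$ about them are disjoint, and they lie in
\[
B(z,2s)\cap\{|\delta-s|\le Cs^{3/4}\}.
\]
On this set $\delta$ equals the $\|\cdot\|$-distance to $A=\xi_{t-s}\cap B(z,Cs)$. By Lemma \ref{kneser}, the volume of the set is at most $Cs^{3/4}s^{d-1}\sigma_A(s/2)$. The same lemma gives
\[
\sigma_A(s/2)\le d\,(s/2)^{-d}\vol\bigl(A+(s/2)D\bigr)\le C.
\]
So, for every $z$, the edges of $\partial\xi_t$ in $B(z,s)$ are covered by $C(s/s^{3/4})^{d-1}$ balls of radius $s^{3/4}$.

Use this for $s=t^\alpha,t^{3\alpha/4},t^{9\alpha/16},\dots$, stopping at the first radius $s'<t^{\ep/2}$. The number of steps does not depend on $t$. A ball of radius $s'$ contains at most $C(s')^d$ edges. The total is therefore at most $C(t^\alpha/s')^{d-1}(s')^d\le Ct^{\alpha(d-1)+\ep/2}$.
\end{proof}

\begin{lemma}\label{lln}
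Fix $r$. With high probability,
\[
\sup_{t\le u\le t+r}\bigl|\,|\partial\xi_u|-\beta(u)\bigr|\le t^{d-1-0.002}.
\]
\end{lemma}

\begin{proof}
First fix $u\in[t,t+r]$. By Theorem \ref{rate}, w.h.p.\ $\partial\xi_u$ lies in the shell
\begin{equation}\label{shell}
\bigl\{x:\bigl|\,\|x\|-t\bigr|\le2C_0t^{3/4}\bigr\}.
\end{equation}
Tile space by cubes of side $S$. The shell meets $O((t/S)^{d-1})$ of them.

For each such cube $Q$, run the process from $\xi_{t-S}$ using only the arrows within distance $3bS$ of $Q$. Let $Y_Q$ be the number of discordant edges in $Q$ at time $u$ for this process, truncated at $S^{d-1}t^{0.001}$. By Lemmas \ref{linear}(i) and \ref{local}, $|\partial\xi_u|=\sum_QY_Q$ w.h.p. By (\ref{cond}), the conditional means of the two sides differ by at most 1 w.h.p.

The cubes split into a bounded number of classes, within each of which the $Y_Q$ are independent given $\F_{t-S}$. Hoeffding's inequality now shows that w.h.p.
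\[
\bigl|\,|\partial\xi_u|-\beta(u)\bigr|\le t^{0.002}S^{d-1}(t/S)^{(d-1)/2}\le t^{d-1-0.003}.
\]

Apply this on a grid of mesh $t^{-d}$ in $[t,t+r]$. With high probability all flips up to time $t+r$ occur in $B(0,2bt)$, and the number of arrows into that ball during a grid interval is Poisson with bounded mean. So w.h.p.\ there are at most $t^{1/2}$ flips in each grid interval. By (\ref{cond}), w.h.p.\ the conditional mean of their number is at most $t^{1/2}+1$. Thus both $|\partial\xi_u|$ and $\beta(u)$ vary by $O(t^{1/2})$ between grid points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alld}]
By the Borel--Cantelli lemma, almost surely on $\Omega_\infty$ the estimates of Lemmas \ref{windows} and \ref{lln} hold for all large integers $t$. Using Lemma \ref{lln} with $\lceil r\rceil+1$ in place of $r$, we get (ii).

For (i), fix $r$ so large that the term $Cr^{-1/16}$ in Lemma \ref{windows} is less than $\gamma_d/2$. Then (\ref{point}) shows that $\beta(u)/t^{d-1}$ is bounded above and below by positive constants for $u\in[t,t+1]$. Lemma \ref{lln} transfers these bounds to $|\partial\xi_u|$.
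\end{proof}

\section{Proof, part III: Removing the time average in $d=2$}

We now show that in the plane $\beta(u)$ is nearly constant on intervals of bounded length. The divergent sum behind the argument is the one that makes planar first-passage times fluctuate; see Pemantle and Peres \cite{PP} and Newman and Piza \cite{NP}. Spreading a small change of measure over many scales is the method of Chatterjee \cite{Ch}. The local counts we work with are bounded only up to a factor $t^\ep$, so we use a high moment of the likelihood ratio in place of total variation.

\begin{lemma}\label{flat}
Let $d=2$, and fix $r,\eta>0$. With high probability,
\[
\beta(t_2)\le(1+\eta)\beta(t_1)+\eta t\qquad\text{for all }t_1,t_2\in[t,t+r].
\]
\end{lemma}

\begin{proof}
By (\ref{persist}), it is enough to consider $t_2$ in a grid of mesh at most $1/t$ that contains $t+r$. Let $\kappa>0$ be small. Constants in this proof may depend on $r$, but not on $\kappa$.

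Put $L=t^{4/5}$, tile the plane by squares of side $L$, and keep the $O(t/L)$ squares that meet the shell (\ref{shell}). For such a square $Q$, let $Y_Q(u)$ be the number of edges of $\partial\xi_u$ in $Q$, truncated at $Lt^{\kappa^2}$. Write $\mathbf P$ and $\mathbf E$ for probability and expectation given $\F_{t-S}$. By Theorem \ref{rate}, Lemma \ref{local} and (\ref{cond}), w.h.p.\ we have, for all $t_2$ in the grid,
\begin{equation}\label{squares}
\beta(t_2)\le\sum_Q\mathbf EY_Q(t_2)+1.
\end{equation}
Also $\sum_Q\mathbf EY_Q(t_1)\le\beta(t_1)$. We now fix $Q$ and compare its contributions at the two times. The estimates below hold uniformly over the value of $\xi_{t-S}$.

\medskip
\emph{The change of rates.} Let $J=\lfloor\log_2(S/L)\rfloor$, so that $J\ge c\log t$. For $1\le j\le J$ put
\[
U_j=2^{j-1}L,\qquad I_j=(t_1-2U_j,\,t_1-U_j],\qquad
\theta_j=\frac{t_2-t_1}{JU_j}.
\]
Let $Q_j$ be the disk of radius $(3b+2)U_j$ concentric with $Q$. Define $\mathbf P'$ by multiplying the rates of the arrows into $Q_j$ by $1+\theta_j$ during $I_j$.

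Suppose instead that we multiplied the rates of \emph{all} arrows by $1+\theta_j$ during $I_j$. This is a deterministic time change. Since $\sum_j\theta_jU_j=t_2-t_1$, the state at time $t_1$ would have the law of $\xi_{t_2}$. By Lemma \ref{linear}(i), w.h.p.\ the chains that determine the edges in $Q$ at time $t_1$ stay in $Q_j$ during $I_j$, for every $j$. The two modifications can be coupled to have the same arrows there. Hence, for large $t$,
\begin{equation}\label{shift}
\mathbf EY_Q(t_2)\le\mathbf E'Y_Q(t_1)+1.
\end{equation}

\medskip
\emph{Its cost.} At a time in $I_j$, let $n_+$ be the number of discordant edges whose normal end is in $Q_j$, and $n_-$ the number whose abnormal end is in $Q_j$. Under $\mathbf P$ the total flip rate in $Q_j$ is $q=\lambda n_++n_-$. Only edges leaving $Q_j$ contribute to $n_+-n_-$, so $|n_+-n_-|\le CU_j$. Under $\mathbf P'$ the drift of $|\xi\cap Q_j|$ is therefore
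\[
(1+\theta_j)(\lambda n_+-n_-)\ge cq-CU_j.
\]
The total change of $|\xi\cap Q_j|$ over $I_j$ is at most $CU_j^2$. Its martingale part has jumps of size 1 and predictable quadratic variation at most $CU_j^3$. By Bernstein's inequality, this part exceeds $U_j^2$ in absolute value with probability at most $2e^{-cU_j}$. So, for a suitable $C$, the event
\[
G=\Bigl\{\int_{I_j}q\,du\le CU_j^2\ \text{ for all }j\le J\Bigr\}
\]
holds w.h.p.\ under $\mathbf P'$. On $G$ we have $\sum_j\theta_j^2\int_{I_j}q\,du\le C/J$.

Let $N_j$ be the number of flips in $Q_j$ during $I_j$. The likelihood ratio of $\mathbf P'$ to $\mathbf P$ for the path of $\xi$ is
\[
\Lambda=\prod_{j=1}^J(1+\theta_j)^{N_j}\exp\Bigl(-\theta_j\int_{I_j}q\,du\Bigr).
\]
Take $p=\kappa\log t$. For large $t$ we have $p>1$ and $p|\theta_j|\le1$. Write
\[
\Lambda^p=\widetilde\Lambda\,\exp\Bigl(\sum_j\bigl[(1+\theta_j)^p-1-p\theta_j\bigr]\int_{I_j}q\,du\Bigr).
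\]
Here $\widetilde\Lambda$ is the likelihood ratio for the factors $(1+\theta_j)^p$, so it has mean 1. The term in square brackets is at most $Cp^2\theta_j^2$. Therefore
\begin{equation}\label{moment}
\mathbf E(\Lambda^p;G)^{1/p}\le e^{Cp/J}\le e^{C\kappa}.
\end{equation}

\medskip
\emph{The comparison.} Let $Y=Y_Q(t_1)$. By H\"older's inequality, (\ref{moment}) and the truncation of $Y$,
\[
\mathbf E'Y\le\mathbf E(\Lambda Y;G)+1
\le e^{C\kappa}\bigl(Lt^{\kappa^2}\bigr)^{1/p}(\mathbf EY)^{1-1/p}+1.
\]
Now $t^{\kappa^2/p}=e^\kappa$, and Young's inequality gives $L^{1/p}(\mathbf EY)^{1-1/p}\le\mathbf EY+L/p$. With (\ref{shift}), this yields
\[
\mathbf EY_Q(t_2)\le e^{C\kappa}\bigl(\mathbf EY_Q(t_1)+L/p\bigr)+2.
\]
Summing over the $O(t/L)$ squares and using (\ref{squares}),
\[
\beta(t_2)\le e^{C\kappa}\Bigl(\beta(t_1)+\frac{Ct}{\kappa\log t}\Bigr)+Ct^{1/5}.
\]
Choosing $\kappa$ so that $e^{C\kappa}<1+\eta$ proves the lemma.
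\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Fix $r\ge r_*$ and $\eta>0$. Almost surely on $\Omega_\infty$, the estimates of Lemmas \ref{windows}, \ref{lln} and \ref{flat} hold for all large integers $t$. Let $u\in[t,t+1]$. In Lemma \ref{flat}, take one of the two times equal to $u$ and average the other over $[t,t+r]$. This gives
\[
\frac{\bar\beta(t,r)-\eta t}{1+\eta}\le\beta(u)\le(1+\eta)\bar\beta(t,r)+\eta t.
\]
For $\eta\le1$, Lemmas \ref{windows} and \ref{lln} now imply that
\[
\limsup_{u\to\infty}\left|\frac{|\partial\xi_u|}{u}-\gamma_2\right|\le C(r^{-1/16}+\eta),
\]
where $C$ does not depend on $r$ or $\eta$. Letting $r\to\infty$ and $\eta\to0$ along sequences gives the first limit. The second follows because $|\xi_t|\sim\vol(D)t^2$ by Theorem \ref{shape}.
\end{proof}

\end{document}
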